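\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Non-fillable three-manifolds that bound rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\HF{\widehat{HF}}
\newcommand\HFK{\widehat{HFK}}
\newcommand\sts{S^1\times S^2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
We construct infinitely many hyperbolic three-manifolds which bound rational homology balls but carry no symplectically fillable contact structure. We also construct irreducible graph manifolds which bound rational homology balls and are fillable with neither orientation. Thus, in contrast with the Seifert fibered case, the absence of a negative definite four-manifold is not the only obstruction to fillability. The new obstruction comes from the signature of a cyclic cover. To apply it, we prove a large surgery theorem for theta graphs in Heegaard Floer homology.
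\end{abstract}

\section{Introduction}
A closed, oriented three-manifold $Y$ is \emph{fillable} if some positive contact structure on $Y$ has a weak symplectic filling. It is an \emph{$L$-space} if it is a rational homology sphere with $\dim\HF(Y)=|H_1(Y)|$. We take Floer homology over $\Z/2$, and all manifolds are smooth. Ozsv\'ath and Szab\'o showed that symplectic fillings of $L$-spaces are negative definite \cite{OS1}, so an $L$-space which bounds no negative definite four-manifold is not fillable. As far as we know, every irreducible three-manifold previously shown to be non-fillable is of this kind. For Seifert fibered rational homology spheres there is no other obstruction: by the work of Lecuona and Lisca \cite{LL}, one that bounds a negative definite four-manifold is Stein fillable.

Is the same true of every irreducible rational homology sphere? We show that it is not, even if the manifold is hyperbolic and the four-manifold has no rational homology.

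\begin{thm}\label{thm:hyp}
There are infinitely many closed, oriented hyperbolic three-manifolds which bound rational homology balls and are not fillable. Each is an $L$-space with $|H_1|=81$, obtained by integral surgery on a knot in $\sts$.
\end{thm}

\noindent Theorem \ref{thm:hyp} concerns one orientation. Among graph manifolds we can treat both at once.

\begin{thm}\label{thm:graph}
There are infinitely many irreducible graph manifolds which bound rational homology balls and are fillable with neither orientation.
\end{thm}

Both results come from one criterion. Let $Z$ be a rational homology sphere and $p$ a prime. Let $J\subset Z\#(\sts)$ be a framed knot with
$$[J]=pt+\kappa,$$
where $t$ generates $H_1(\sts)$ and $\kappa\in H_1(Z)$. Let $Y_n$ be the result of $n$-surgery on $J$. A one-handle and a two-handle form a rational homology cobordism $V_n$ from $Z$ to $Y_n$, and $|H_1(Y_n)|=p^2|H_1(Z)|$. The homomorphism
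$$H_1(V_n)=(H_1(Z)\oplus\Z t)/(pt+\kappa)\longrightarrow\Z/p$$
which kills $H_1(Z)$ and sends $t$ to $1$ defines connected $p$-fold covers $\widetilde V_n$ and $\widetilde Y_n$. We will see that $\widetilde V_n$ is positive definite for large $n$. Call $\kappa$ \emph{$p$-rigid} if, for every negative definite four-manifold $U$ with $\partial U=Z$, the image of $\kappa$ in $H_1(U)$ is not $p$ times a class coming from $H_1(Z)$.

\begin{thm}\label{thm:crit}
Suppose that $\kappa$ is $p$-rigid and $\widetilde V_n$ is positive definite. If $Y_n$ and $\widetilde Y_n$ are both $L$-spaces, then $Y_n$ is not fillable.
\end{thm}

The first non-fillable manifold, the reversed Poincar\'e sphere, was found by Lisca \cite{Li}. Owens and Strle \cite{OwS} treated surgeries on knots, and hyperbolic examples are due to Kaloti and Tosun \cite{KT} and to Li and Liu \cite{LiL}. Daemi, Lidman and Miller Eismeier \cite{DLM} found reducible $L$-spaces which bound no definite four-manifold of either sign. Each of these arguments rules out all smooth negative definite fillings, so none can apply to the boundary of a rational homology ball. Ours uses the fact that a finite cover of a symplectic filling is again symplectic, whereas a finite cover of a negative definite manifold need not be negative definite.

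The signature computation is in the spirit of Casson and Gordon \cite{CG}, and covers were used to restrict Stein fillings of lens spaces by Fossati \cite{Fo}. Twisting that leaves the rank of Floer homology unchanged, as in Lemmas \ref{lem:twist} and \ref{lem:simple}, is familiar from \cite{GW} and \cite{RR}. The main technical result, Proposition \ref{prop:large}, adapts the winding region argument of \cite{OS3} from knots to theta graphs.

\subsection{Organization}
In section \ref{sec:crit} we prove Theorem \ref{thm:crit}, and in section \ref{sec:rigid} we find rigid classes. Section \ref{sec:Lspaces} supplies the $L$-spaces. We prove Theorem \ref{thm:hyp} in section \ref{sec:hyp} and Theorem \ref{thm:graph} in section \ref{sec:graph}. The proof of Proposition \ref{prop:large} is deferred to the Appendix.

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}
\subsection{Fillings and Covers}
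The only symplectic input is the following.

\begin{thm}[{\cite[Theorem 1.4]{OS1}}]\label{thm:OS}
An $L$-space has no connected weak symplectic semi-filling with disconnected boundary, and all of its weak symplectic fillings have $b_2^+=0$.
\end{thm}

\begin{lem}\label{lem:onto}
If $W$ is a weak symplectic filling of an $L$-space $Y$, then $H_1(Y)\to H_1(W)$ is onto. In particular, $\chi(W)=1+b_2(W)$ and $\sigma(W)=-b_2(W)$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:onto}.}
Otherwise the cokernel has a nontrivial finite cyclic quotient. The associated cover of $W$ is a connected semi-filling whose boundary consists of several copies of $Y$, contradicting Theorem \ref{thm:OS}. Hence $b_1(W)=0$, and $b_3(W)=0$ by duality. The intersection form is nondegenerate because $Y$ is a rational homology sphere. \qed

\begin{lem}\label{lem:posdef}
We have $b_2(\widetilde V_n)=p-1$, and $\widetilde V_n$ is positive definite for all large $n$.
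\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:posdef}.}
The manifold $\widetilde V_n$ consists of $p$ copies of $Z\times I$, joined in a cycle by $p$ one-handles, with two-handles attached along the lifts $J_1,\dots,J_p$ of $J$. Each lift runs algebraically once around the cycle. So the differences $J_i-J_p$ give a basis of $H_2(\widetilde V_n;\Q)$. In this basis the intersection matrix is $n(I+E)+Q_0$, where $E$ is the matrix of ones and $Q_0$ is a matrix of rational linking numbers which does not depend on $n$. \qed

\subsection{The Signature Argument}
\noindent\textbf{Proof of Theorem \ref{thm:crit}.}
Suppose that $W$ is a weak filling of $Y_n$, and let $b=b_2(W)$. Then $U=W\cup_{Y_n}(-V_n)$ has boundary $Z$ and is negative definite, with $\sigma(U)=-b$.

By Lemma \ref{lem:onto}, $H_1(U)$ is generated by $t$ and the image of $H_1(Z)$. If $t$ were the image of some $a\in H_1(Z)$, then $\kappa=-pa$ in $H_1(U)$, contrary to rigidity. So the quotient of $H_1(U)$ by the image of $H_1(Z)$ is $\Z/p$, generated by $t$. The cover $\widetilde V_n$ therefore extends to a cover
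$$\widetilde U=\widetilde W\cup_{\widetilde Y_n}(-\widetilde V_n)\longrightarrow U$$
which is trivial over $Z$. Cap off $Z$ with any four-manifold and extend the cover trivially. The signature is multiplicative in covers of closed manifolds, so Novikov additivity gives $\sigma(\widetilde U)=p\,\sigma(U)$. That is,
$$\sigma(\widetilde W)=-pb+\sigma(\widetilde V_n)=-pb+(p-1).$$

On the other hand, $\widetilde W$ is a weak filling of the $L$-space $\widetilde Y_n$, and $\chi(\widetilde W)=p(1+b)$. Lemma \ref{lem:onto} gives
$$\sigma(\widetilde W)=1-\chi(\widetilde W)=-pb-(p-1).$$
This is a contradiction. \qed

\section{Rigid Homology Classes}\label{sec:rigid}
Let $T_p\subset\sts$ be the closure of the braid that rotates $p$ equally spaced points on the equator by $2\pi/p$, and let $N_p$ be its exterior. Then $N_p$ is Seifert fibered over the disk, with two singular fibers $x,y$ of order $p$, and
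$$H_1(N_p)=\langle x,y\mid px=py\rangle.$$
The regular fiber $\varphi=px$ and the meridian $\lambda=\pm(x-y)$ of $T_p$ form a basis of $H_1(\partial N_p)$. The slope $\lambda$ is the rational longitude. We have $N_p(\lambda)=\sts$ and $N_p(\varphi)=L(p,1)\#-L(p,1)$.

For one of the two choices $k=\pm(p+1)$, the filling $N_p(\varphi+k\lambda)$ is the Seifert fibered space
$$Z_p=M\Big(-1;\frac1p,\frac{p-1}{p},\frac1{p+1}\Big),$$
in the notation of \cite{LS}. It is integral surgery on $T_p$, so it bounds a rational homology ball. The group $H_1(Z_p)$ is $\Z/p^2$, generated by either of $x$ and $y$. For example, $Z_2$ is $+4$ surgery on the right-handed trefoil.

\begin{lem}\label{lem:Don}
If $U$ is negative definite and $\partial U=Z_p$, then $H_1(Z_p)\to H_1(U)$ is nonzero.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:Don}.}
The manifold $-Z_p$ bounds a negative definite plumbing $P$. Its graph is a chain of $2p$ vertices of weight $-2$, together with a vertex $v$ of weight $-p$ joined to the $p$th vertex of the chain. Let $X=U\cup P$. By Donaldson's theorem \cite{Do}, $H_2(X)/\mathrm{torsion}$ is diagonal, with a basis $e_1,\dots,e_r$ of vectors of square $-1$.

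Since $2p\geq4$, after changing basis and signs the chain is $e_1-e_2,\dots,e_{2p}-e_{2p+1}$. The coefficients of $v$ then take one value $a$ on $e_1,\dots,e_p$ and one value $a'$ on $e_{p+1},\dots,e_{2p+1}$, with $|a-a'|=1$. As $pa^2+(p+1)a'^2\leq p$, we get $v=\pm(e_1+\dots+e_p)$. So $H_2(P)$ has index $p$ in the span of $e_1,\dots,e_{2p+1}$, and is not a primitive sublattice.

Now consider the exact sequence
$$H_2(X)\longrightarrow H_2(P,\partial P)\longrightarrow H_1(U).$$
The second map factors through $H_1(Z_p)$. If it vanished, every homomorphism $H_2(P)\to\Z$ would be given by pairing with a class in $H_2(X)$, and $H_2(P)$ would be primitive. \qed

\begin{lem}\label{lem:rigid}
Suppose that the $p$-primary part of $H_1(Z)$ is generated by the $p$-primary component $\kappa_p$ of $\kappa$. Suppose also that $\kappa_p$ is homologous to a generator of $H_1(Z_p)$ in some rational homology cobordism from $Z$ to $Z_p$. Then $\kappa$ is $p$-rigid.
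\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:rigid}.}
Let $U$ be negative definite with boundary $Z$, and suppose $\kappa=pa$ in $H_1(U)$ with $a\in H_1(Z)$. Taking $p$-primary components gives $\kappa_p=pm\kappa_p$ in $H_1(U)$ for some integer $m$. Hence $\kappa_p=0$ there. The union of $U$ and the cobordism then contradicts Lemma \ref{lem:Don}. \qed

\section{$L$-spaces and Theta Graphs}\label{sec:Lspaces}
\subsection{Dehn Filling and Gluing}
For a manifold $M$ with torus boundary, let $\mathcal L(M)$ be the set of its $L$-space filling slopes. A knot $K$ in a rational homology sphere $Z$ is \emph{Floer simple} if $\dim\HFK(Z,K)=|H_1(Z)|$. This property is preserved by connected sum. We use the following facts.

\begin{description}
\item[F1.] Suppose that $Y,Y',Y''$ are fillings of $M$ along slopes at pairwise distance one, and that $|H_1(Y)|=|H_1(Y')|+|H_1(Y'')|$. If $Y'$ and $Y''$ are $L$-spaces, then so is $Y$ \cite{OS2}.
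\item[F2.] A knot is Floer simple if and only if its meridian lies in the interior of $\mathcal L$ of its exterior \cite{RR}. In particular, large surgeries on Floer simple knots are $L$-spaces.
\item[F3.] If $M_1$ and $M_2$ have incompressible torus boundary, then $M_1\cup M_2$ is an $L$-space if and only if every slope on the gluing torus lies in the interior of $\mathcal L(M_1)$ or of $\mathcal L(M_2)$ \cite{HRW}.
\end{description}

\begin{lem}\label{lem:twist}
Suppose that $b_1(M)=1$ and $M(\lambda)=\sts$. If some slope at distance one from $\lambda$ lies in $\mathcal L(M)$, then every slope other than $\lambda$ does.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:twist}.}
Use the surgery exact triangle with Novikov coefficients \cite{AP}, twisted by a curve generating $H_1(M;\Q)$. The term for $\sts$ vanishes, and twisting does not change the rank for a rational homology sphere. So all fillings at distance one from $\lambda$ have Floer homology of the same rank. They also have the same $|H_1|$, so all are $L$-spaces. The remaining slopes follow from F1. \qed \\

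In particular, $\mathcal L(N_p)$ consists of all slopes but $\lambda$. Let $K\subset Z$ be a knot with exterior $E_K$. An integral surgery on $T_p\#K\subset Z\#(\sts)$ is a union $E_K\cup N_p$ in which $\lambda$ is glued to the meridian of $K$.

\begin{lem}\label{lem:glue}
Whatever the framing, $E_K\cup N_p$ is an $L$-space if and only if $K$ is Floer simple.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:glue}.}
If $\partial E_K$ is incompressible, combine F2 and F3. Otherwise $E_K$ is the connected sum of a solid torus and a closed manifold, and both conditions say that the closed summand is an $L$-space. \qed

\subsection{Closures of Theta Graphs}
Let $p\in\{2,3\}$. A \emph{theta graph} $\theta\subset Z$ has two vertices, joined by $p$ edges $e_1,\dots,e_p$. For $p=2$ it is just a knot. Write $K_{ij}$ for the knot $e_i-e_j$. The exterior $E$ of $\theta$ is a balanced sutured manifold, whose sutures $m_1,\dots,m_p$ are the meridians of the edges and whose regions $R_\pm$ are spheres with $p$ holes. We call $\theta$ \emph{Floer simple} if $\dim SFH(E)=|H_1(Z)|$.

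We need four properties of sutured Floer homology.
\begin{itemize}
\item It is unchanged by decomposition along a product disk or a horizontal surface, and it is multiplicative under disjoint union \cite{J1,J2}.
\item It vanishes if $R_+$ is compressible \cite{J1}. The irreducibility hypothesis there is removed by the connected sum formula.
\item For a knot exterior with two meridional sutures it is $\HFK$ \cite{J1}.
\item It satisfies the surgery exact triangle for a knot in the interior \cite{GrW}.
\end{itemize}
Two consequences follow from the first and third properties. Tying Floer simple knots into the edges of a planar theta graph in $S^3$ gives a Floer simple graph. A \emph{vertex sum} of Floer simple graphs, obtained by gluing $R_+$ of one exterior to $R_-$ of another, is Floer simple.

Remove balls around the two vertices of $\theta$ and identify the resulting spheres, matching up the ends of the edges. This gives a link in $Z\#(\sts)$ whose exterior is $E$ with $R_+$ glued to $R_-$. If every edge is matched with itself, we get the \emph{pure closure} $L(\theta)=L_1\cup\dots\cup L_p$. If the edges are permuted cyclically, we get a knot, the \emph{cyclic closure} $J(\theta)$. Its class is $pt+\kappa$, where
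$$\kappa\equiv\sum_{i\neq j}[K_{ij}]\pmod{pH_1(Z)}$$
for any fixed $j$. The cyclic closure of a planar theta graph with knots tied into its edges is the connected sum of $T_p$ with those knots.

\begin{prop}\label{prop:large}
If $\theta$ is Floer simple, then every integral surgery on $L(\theta)$ with all framings sufficiently large is an $L$-space.
\end{prop}

\noindent For $p=2$ such a surgery is a large surgery on $K_{12}$, so this is F2. The case $p=3$ is proved in the Appendix.

\begin{lem}\label{lem:cover}
If $\theta$ is Floer simple and $J=J(\theta)$, then $\widetilde Y_n$ is an $L$-space for all large $n$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem:cover}.}
The preimage of the exterior of $J$ consists of $p$ copies of $E$, glued in a cycle. It is the exterior of the pure closure of a vertex sum of $p$ copies of $\theta$, and this sum is Floer simple. Each boundary torus maps homeomorphically to its image, so the lifted framings differ from $n$ by constants. Apply Proposition \ref{prop:large}. \qed

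\begin{remark}\label{rem:simple}
The core $K_2$ of $+4$ surgery on the right-handed trefoil generates $H_1(Z_2)$. It is Floer simple by F2, since the $L$-space slopes of the trefoil are $[1,\infty]$. Theorem \ref{thm:crit} and Lemmas \ref{lem:posdef}, \ref{lem:rigid}, \ref{lem:glue} and \ref{lem:cover} show that large surgeries on $T_2\#K_2$ are not fillable. These are the simplest examples. Each is the union of a trefoil exterior and the twisted $I$-bundle over the Klein bottle, and each bounds a rational homology ball.
\end{remark}

\section{Hyperbolic Examples}\label{sec:hyp}
\subsection{A Theta Graph in $Z_3$}
A vertical annulus $A$ splits $N_3$ into solid tori $S_x$ and $S_y$, with cores $x$ and $y$. Remove a neighborhood of a spanning arc of $A$. What remains is a genus two handlebody $H$, made of $S_x$ and $S_y$ glued along a disk, and $\pi_1(H)$ is free on $x$ and $y$. Let $m_1$ be the meridian of the arc, and let $m_2$ and $m_3$ be the cores of the annuli $\partial N_3\cap S_x$ and $\partial N_3\cap S_y$. These curves represent $x^3y^{-3}$, $x^3$ and $y^3$. They form a set of sutures $\gamma_0$ on $\partial H$.

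A neighborhood of $A$, minus the arc, is the product of a pair of pants and an interval. So $(H,\gamma_0)$ is this product with solid tori attached over two of the cuffs. It is therefore the exterior of a graph $\theta_0\subset N_3(\varphi)=L(3,1)\#-L(3,1)$, obtained from a planar theta graph by tying Heegaard cores $K_x$ and $K_y$ of the two lens spaces into $e_2$ and $e_3$.

Next, take a simple closed curve $u\subset\partial H\cap\partial N_3$ of slope $\lambda$ which crosses each of the two annuli in a single arc. It represents a word $x^iy^j$, with $i+j=0$ because $\lambda$ is torsion in $H_1(N_3)$. Also $3\nmid i$, because $u$ meets $m_2$ once. Twisting $u$ along $m_2$ or $m_3$ changes $i$ or $j$ by $3$. After doing so, and reversing $u$ if necessary, we may assume that
$$u=xy^{-1}.$$
This class is still torsion in $H_1(N_3)$, so $u$ still has slope $\lambda$. It misses $m_1$.

Let $\gamma_k$ be the image of $\gamma_0$ under the $k$th power of the Dehn twist about $u$. Attaching two-handles along $\gamma_k$, and then two balls, produces $N_3(\varphi\pm k\lambda)$. The cocores of the two-handles form a theta graph $\theta_k$ with exterior $(H,\gamma_k)$. Choose $k=\pm4$ so that the ambient manifold is $Z_3$, and write $\theta=\theta_k$. In $H_1(H)$, the sutures of $\theta$ are
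\begin{equation}\label{eq:sut}
m_1=3x-3y,\qquad m_2=3x+k'(x-y),\qquad m_3=3y+k'(x-y),
\end{equation}
with $k'=\pm4$. Let $J=J(\theta)$, let $M$ be its exterior, and define $Y_n$ as in the Introduction. Theorem \ref{thm:hyp} rests on three lemmas.

\begin{lem}\label{lem:simple}
The graph $\theta$ is Floer simple, and $\kappa$ generates $H_1(Z_3)$.
\end{lem}

\begin{lem}\label{lem:YL}
Every $Y_n$ is an $L$-space, and is integral surgery on a knot in $\sts$.
\end{lem}

\begin{lem}\label{lem:Mhyp}
The manifold $M$ is hyperbolic.
\end{lem}

\noindent\textbf{Proof of Theorem \ref{thm:hyp}.}
The class $\kappa$ is $3$-rigid by Lemmas \ref{lem:simple} and \ref{lem:rigid}. For large $n$, both $Y_n$ and $\widetilde Y_n$ are $L$-spaces, by Lemmas \ref{lem:YL}, \ref{lem:simple} and \ref{lem:cover}. So $Y_n$ is not fillable, by Lemma \ref{lem:posdef} and Theorem \ref{thm:crit}. It has $|H_1|=81$, and it bounds the union of $V_n$ with a rational homology ball for $Z_3$. By Lemma \ref{lem:Mhyp} and Thurston's Dehn surgery theorem \cite{Th}, $Y_n$ is hyperbolic for large $n$, and its volume tends to that of $M$ from below. Hence infinitely many manifolds occur. \qed

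\begin{remark}
The sign of $n$ matters. The manifold $Z_3$ is Stein fillable \cite{LL}. For $n\ll0$, the handles of $V_n$ can be attached as Stein handles, so $Y_n$ is Stein fillable. Thus two hyperbolic $L$-spaces, obtained by filling the same cusp and rationally homology cobordant to each other, can differ in fillability.
\end{remark}

\subsection{Proof of Lemmas \ref{lem:simple} -- \ref{lem:Mhyp}}
Let $u'$ be a copy of $u$ pushed into the interior of $H$, with the surface framing. The sutured manifolds $(H,\gamma_k)$ are the $\pm1/k$ surgeries on $u'$ in $(H,\gamma_0)$. Let $E^0$ be the $0$-surgery. We claim that
\begin{equation}\label{eq:null}
m_1\text{ is null-homotopic in }E^0.
\end{equation}
Indeed, $m_1$ misses $u$, so it can be pushed past $u'$ into a smaller copy of $H$. There $x^3y^{-3}$ lies in the normal closure of $xy^{-1}$, which the surgery kills. \\

\noindent\textbf{Proof of Lemma \ref{lem:simple}.}
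By (\ref{eq:null}) and the loop theorem, $R_+$ is compressible in $E^0$, so $SFH(E^0)=0$. The exact triangle shows that $\dim SFH(H,\gamma_k)$ is independent of $k$. The graph $\theta_0$ is Floer simple, because $K_x$ and $K_y$ are. So this dimension is $9=|H_1(Z_3)|$.

The exterior of $\theta$ is a handlebody, so $K_{12}$ and $K_{23}$ generate $H_1(Z_3)=\Z/9$. The knot $K_{23}$ is the core of the solid torus filling $N_3$. It is homologous to $\pm\lambda$, which has order dividing $3$. Hence $K_{12}$ is a generator, and so is $\kappa\equiv[K_{12}]+[K_{32}]$. \qed \\

\noindent\textbf{Proof of Lemma \ref{lem:YL}.}
The exterior $M$ is obtained from the exterior of $J(\theta_0)$ by surgery on $u'$. So $Y_n$ is a $\pm1/k$ surgery on $u'$ in a manifold $Y'$, where $Y'$ is an integral surgery on $J(\theta_0)=T_3\#K_x\#K_y$. By Lemma \ref{lem:glue}, $Y'$ is an $L$-space. By Lemma \ref{lem:twist}, it is enough to show that $0$-surgery on $u'\subset Y'$ gives $\sts$.

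Let $M^0$ be $E^0$ with $R_+$ glued to $R_-$. By (\ref{eq:null}) and Dehn's lemma, the meridian of $J$ bounds a disk in $M^0$. Hence $M^0=(S^1\times D^2)\#Z'$ for a closed manifold $Z'$. Integral fillings of $M^0$ give $Z'$, and the meridional filling gives $(\sts)\#Z'$. But the meridional filling is also $0$-surgery on $u'$ in $N_3(\varphi)\#(\sts)$. As $u'$ has slope $\lambda$, this is
$$N_3(\lambda)\#(\sts)=(\sts)\#(\sts).$$
Therefore $Z'=\sts$, as required. \qed \\

\noindent\textbf{Proof of Lemma \ref{lem:Mhyp}.}
Let $F\subset M$ be the pair of pants formed by $R_\pm$. Each $m_i$ is nontrivial in $\pi_1(H)$, so $F$ is incompressible and $M$ is irreducible. By (\ref{eq:sut}), the $m_i$ are pairwise linearly independent in $H_1(H)$. None of them is a proper power in $\pi_1(H)$: the classes of $m_2$ and $m_3$ are primitive in homology, and $m_1=x^3y^{-3}$.

Let $T\subset M$ be an incompressible torus which meets $F$ minimally. It does meet $F$, since $H$ is a handlebody. Every essential curve in a pair of pants is parallel to a cuff, so $F$ cuts $T$ into incompressible annuli in $H$ whose ends are parallel to sutures. By linear independence, the two ends of such an annulus are parallel to the same $m_i$. A maximal cyclic subgroup of a free group is its own normalizer. So the annulus is homotopic rel boundary into an annular neighborhood of $m_i$ in $\partial H$, and is therefore parallel into that neighborhood \cite{Wa}.

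By minimality, no annulus is parallel into $R_+$ or $R_-$. So each is parallel to a suture and runs from $R_+$ to $R_-$. The annuli closest to the sutures fit together into a torus parallel to $\partial M$, which must be $T$. Thus $M$ is atoroidal.

If $M$ were Seifert fibered, $F$ would be horizontal and $(H,\gamma_k)$ would be a product. This is impossible, as its sutured Floer homology has dimension $9$. So $M$ is hyperbolic, by Thurston's theorem for Haken manifolds \cite{Th}. \qed

\section{Graph Manifolds and Both Orientations}\label{sec:graph}
We use the prime $2$ to obstruct one orientation and the prime $3$ to obstruct the other.

Let $K'$ and $K''$ be the singular fibers of $Z_3=M(-1;\frac13,\frac23,\frac14)$ with invariants $\frac13$ and $\frac14$. A rational homology sphere $M(-1;r_1,r_2,r_3)$, with $0<r_i<1$, is an $L$-space unless, after reordering, the $r_i$ are strictly less than $\frac am,\frac{m-a}m,\frac1m$ for some coprime integers $0<a<m$ \cite{LS}. Suppose that $(r_1,r_3)$ is close to $(\frac13,\frac14)$ and $r_2=\frac23$. Such inequalities would force $m\leq4$. To exceed $\frac23$ we would then need the triple $\frac34,\frac14,\frac14$, which does not bound $r_1$. Hence:
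\begin{equation}\label{eq:box}
\text{all surgeries on $K'\cup K''$ with slopes near the meridians are $L$-spaces.}
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:graph}.}
Let $Z=Z_2\#-Z_3$, and let $K_2\subset Z_2$ be the knot of Remark \ref{rem:simple}. Consider the disjoint knots
$$K_A=K_2\#K'',\qquad K_B=K'.$$
Replace a neighborhood of $K_A$ by $N_2$ and a neighborhood of $K_B$ by $N_3$, as in Lemma \ref{lem:glue}, with framings $m$ and $n$. Call the result $Y(m,n)$. It is a union of Seifert fibered pieces with incompressible boundary, so it is an irreducible graph manifold. It is rationally homology cobordant to $Z$, so it bounds a rational homology ball.

Let $Z_A$ be the manifold in which only $K_B$ has been replaced, and $Z_B$ the one in which only $K_A$ has been replaced. Then $Y(m,n)$ is $m$-surgery on $T_2\#K_A\subset Z_A\#(\sts)$, and $-Y(m,n)$ is $(-n)$-surgery on $T_3\#K_B\subset(-Z_B)\#(\sts)$, up to a constant shift of framing. We check the hypotheses of Theorem \ref{thm:crit} for both descriptions. \\

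\noindent\textbf{Step 1: The knots $K_A\subset Z_A$ and $K_B\subset Z_B$ are Floer simple.}
Write $Z_A=Z_2\#Y'$, where $Y'$ is $-Z_3$ with $K'$ replaced. By (\ref{eq:box}) and F2, $K'$ is Floer simple after any surgery on $K''$ with slope near its meridian. By Lemma \ref{lem:glue}, these surgeries on $K''\subset Y'$ are $L$-spaces. So $K''\subset Y'$ is Floer simple by F2, and hence so is $K_A$.

In the same way, $K''$ is Floer simple after any surgery on $K'$ with slope near its meridian, and so is $K_2\#K''$. By Lemma \ref{lem:glue}, these surgeries on $K_B\subset Z_B$ are $L$-spaces, so $K_B$ is Floer simple. Lemma \ref{lem:glue} now also shows that $Y(m,n)$ is an $L$-space. \\

\noindent\textbf{Step 2: The classes are rigid.}
The group $H_1(Y')$ has order $81$, and $Y'$ bounds a rational homology ball. So the $2$-primary part of $H_1(Z_A)$ is generated by $[K_2]$, which is the $2$-primary component of $[K_A]$. Capping off $Y'$ gives a rational homology cobordism from $Z_A$ to $Z_2$. By Lemma \ref{lem:rigid}, $[K_A]$ is $2$-rigid.

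The cobordism between $Z$ and $Z_B$ is a $\Z/3$-homology cobordism containing $K_B\times I$. So $[K_B]$ generates the $3$-primary part of $H_1(Z_B)$. Following this cobordism and capping off the summand $-Z_2$ leads from $-Z_B$ to $Z_3$. By Lemma \ref{lem:rigid}, $[K_B]$ is $3$-rigid in $-Z_B$. \\

\noindent\textbf{Step 3: The covers.}
Fix $n$. By Step 1 and Lemmas \ref{lem:posdef} and \ref{lem:cover}, for large $m$ the double cover in the first description is an $L$-space, and the covering cobordism is positive definite. Neither condition depends on $n$. For the first, apply Lemma \ref{lem:glue} to each of the two copies of $N_3$ in the cover. For the second, note that the matrix $Q_0$ of Lemma \ref{lem:posdef} is unchanged by rational homology cobordisms whose handles are attached away from the knot.

Likewise, for $-n$ large the triple cover in the second description satisfies both conditions, independently of $m$. \\

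By Theorem \ref{thm:crit}, neither $Y(m,n)$ nor $-Y(m,n)$ is fillable when $m\gg0$ and $n\ll0$. The intersection number of the fibers of $N_3$ with those of the adjacent piece is unbounded as $n\to-\infty$. By uniqueness of the torus decomposition, infinitely many manifolds occur. \qed

\section{Appendix}
\noindent\textbf{Proof of Proposition \ref{prop:large} for $p=3$.}
Write $Y(n_1,n_2,n_3)$ for surgery on $L(\theta)$, where $n_i=\infty$ means that $L_i$ is left alone. Let $(\Sigma_0,\boldsymbol\alpha,\boldsymbol\beta)$ be a balanced diagram for $E$. Capping its three boundary circles with pointed disks gives a Heegaard diagram for $Z$.

The sutured complex splits as $\bigoplus C(\mathfrak t)$ over the $spin^c$ structures $\mathfrak t$ on $Z$, and each summand has Euler characteristic $\pm1$. Since $\theta$ is Floer simple,
\begin{equation}\label{eq:rankone}
\dim H_*(C(\mathfrak t))=1\quad\text{for every }\mathfrak t.
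\end{equation}
Forgetting a basepoint can only decrease the rank, so each $K_{ij}$ is Floer simple. Sliding $L_1$ over $L_2$ and cancelling shows that $Y(n_1,n_2,\infty)$ is surgery on $K=K_{12}$, with framing $n_1+n_2$ plus a constant. It is therefore an $L$-space when $n_1+n_2$ is large, and similarly for the other two pairs.

The main point is to find arbitrarily large $n_1,n_2$ for which $L_3$ is Floer simple in $Y(n_1,n_2,\infty)$. \\

\noindent\textbf{Step 1: A diagram for $L_3$.}
Let $F$ be a pair of pants. The exterior of $L(\theta)$ is the union of $E$ and $F\times I$ along $R_\pm$. Each boundary torus consists of an annulus in $\partial E$ and an annulus in $\partial F\times I$. An integral filling identifies these two annuli, and raising the framing by one changes the identification by a Dehn twist.

So the exterior of $L_3$ in $Y(n_1,n_2,\infty)$, with meridional sutures, has Heegaard surface $\Sigma_0\cup F$, glued along the first two pairs of boundary circles. There are two new curves, $\alpha_0$ and $\beta_0$. The curve $\alpha_0$ is an arc in $F$ between the first two cuffs, closed up by an arc in $\Sigma_0-\boldsymbol\alpha$. The curve $\beta_0$ is formed in the same way with an arc in $\Sigma_0-\boldsymbol\beta$, and it is twisted $n_1$ and $n_2$ times about the two gluing circles, up to constants.

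Cap the two remaining boundary circles with disks, containing basepoints $z$ on the side of $\Sigma_0$ and $w$ on the side of $F$. Then $F$ becomes an annulus. The curve $\alpha_0$ runs straight across it, while $\beta_0$ spirals and meets $\alpha_0$ in points $y_1,\dots,y_\ell$. Here $\ell$ is $n_1+n_2$ plus a constant, and $w$ lies about $n_1$ turns into the spiral. Nothing outside the annulus depends on $n_1$ or $n_2$.

For fixed $\ell$, the diagram with basepoint $z$ presents a fixed manifold $X_\ell$. Moving $w$ by one turn replaces $(n_1,n_2)$ by $(n_1+1,n_2-1)$. We have
$$H_1(X_\ell)=H_1(Z-K)/(\lambda_K+\ell\mu),$$
where $\mu$ is the meridian of $K$ and $\lambda_K$ is a fixed longitude. \\

\noindent\textbf{Step 2: Good $spin^c$ structures.}
The generators which contain no $y_j$ form a finite set independent of $\ell$. The others have the form $(\mathbf x,y_j)$, where $\mathbf x$ is a generator of $(\Sigma_0,\boldsymbol\alpha,\boldsymbol\beta)$. The difference class of $(\mathbf x,y_i)$ and $(\mathbf x',y_j)$ in $H_1(X_\ell)$ is
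$$\epsilon(\mathbf x,\mathbf x')+(i-j)\mu,$$
where $\epsilon(\mathbf x,\mathbf x')\in H_1(Z-K)$ is the usual difference class and $\mu$ is suitably oriented. Let $\nu:H_1(Z-K)\to\Q$ be the homomorphism with $\nu(\mu)=1$. Fix an integer
$$c>|\nu(\lambda_K)|+\max|\nu(\epsilon(\mathbf x,\mathbf x'))|.$$

Assign $spin^c$ structures on $X_\ell$ to generators using $z$. Call $\mathfrak s$ \emph{good} if all of its generators have the form $(\mathbf x,y_j)$ with $c<j\leq\ell-c$, and \emph{bad} otherwise. This does not depend on the position of $w$. The number of bad structures is at most a constant $B$ independent of $\ell$.

If $(\mathbf x,y_i)$ and $(\mathbf x',y_j)$ lie in a good $\mathfrak s$, then
$$\epsilon(\mathbf x,\mathbf x')+(i-j)\mu=q(\lambda_K+\ell\mu)$$
in $H_1(Z-K)$, for some integer $q$. Applying $\nu$ shows that $q=0$. So $\mathbf x$ and $\mathbf x'$ lie in the same $spin^c$ structure $\mathfrak t$ on $Z$, and $j$ is determined by $\mathbf x'$. Conversely, every $\mathbf x'$ in $\mathfrak t$ occurs, since the index it requires is within $c$ of $i$. Thus the generators in $\mathfrak s$ correspond bijectively to those of $C(\mathfrak t)$. \\

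\noindent\textbf{Step 3: The knot Floer homology in a good structure has rank one.}
Number the regions along the spiral $D_0,\dots,D_{\ell+1}$, so that the four quadrants at $y_j$ lie in $D_{j-1},D_j,D_j,D_{j+1}$. Place extra basepoints in $D_0$, $D_1$, $D_\ell$ and $D_{\ell+1}$. For large $\ell$, $X_\ell$ is a rational homology sphere, so these basepoints filter the knot Floer complex. It is enough to compute the homology of the associated graded complex.

Consider a domain from $(\mathbf x,y_i)$ to $(\mathbf x',y_j)$ which misses all the basepoints, and let $r_a$ be its multiplicity in $D_a$. The corner conditions give
$$r_{a-1}-2r_a+r_{a+1}=\pm(\delta_{ai}-\delta_{aj}).$$
Since $r_0=r_1=r_\ell=r_{\ell+1}=0$, it follows that $i=j$ and that every $r_a$ vanishes. The domain therefore lies in $\Sigma_0$, misses $\partial\Sigma_0$, and has no boundary on $\alpha_0$ or $\beta_0$. It is a domain from $\mathbf x$ to $\mathbf x'$ for the sutured complex of $E$, and every such domain arises in this way. The holomorphic representatives correspond, being constant at $y_i$.

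So the associated graded complex is $C(\mathfrak t)$. By (\ref{eq:rankone}), and since the Euler characteristic is $\pm1$,
$$\dim\HFK(X_\ell,L_3,\mathfrak s)=1$$
for every good $\mathfrak s$ and every position of $w$. \\

\noindent\textbf{Step 4: Conjugation.}
Exchanging the $\alpha$ and $\beta$ curves, exchanging $z$ and $w$, and reversing the surface gives the conjugation symmetry of knot Floer homology \cite{OS3}. With $L_3$ suitably oriented, it reads
$$\dim\HFK(X_\ell,L_3,\mathfrak s)=\dim\HFK\big(X_\ell,L_3,\bar{\mathfrak s}+PD[L_3]\big).$$

Moving $w$ by one turn changes $[L_3]$ by $\pm\mu$, and $\mu$ has order at least $\ell-c$ in $H_1(X_\ell)$. So, for large $\ell$, the positions of $w$ in the middle third of the spiral give distinct classes $[L_3]$. For at most $B^2$ of these positions does the map $\mathfrak s\mapsto\bar{\mathfrak s}+PD[L_3]$ take some bad structure to a bad structure. When $\ell$ is large, we can choose a position in the middle third which is not one of them. Then every bad structure is paired with a good one, and Step 3 shows that $L_3$ is Floer simple.

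By F2, $Y(n_1,n_2,n_3)$ is an $L$-space for this choice of $n_1,n_2$ and all large $n_3$. Hence there are $L$-space surgeries on $L(\theta)$ with all three framings arbitrarily large. \\

\noindent\textbf{Step 5: All large framings.}
Cancelling $L_3$ against the one-handle gives
$$|H_1(Y(n_1,n_2,n_3))|=|H_1(Z)|\cdot\left|\det\left(\begin{pmatrix}n_1+n_3&n_3\\ n_3&n_2+n_3\end{pmatrix}+Q_0\right)\right|$$
for a fixed rational matrix $Q_0$. When all the $n_i$ are large, the determinant is positive, and it is an increasing affine function of each $n_i$. Therefore
$$|H_1(Y(n_1,n_2,n_3+1))|=|H_1(Y(n_1,n_2,n_3))|+|H_1(Y(n_1,n_2,\infty))|,$$
and likewise in the other two variables. The last term belongs to an $L$-space. Starting from one triple supplied by Step 4, F1 and induction show that every larger triple also gives an $L$-space. \qed

\end{document}
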